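\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sph}{\partial\mathbb B_d}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{{\Large\bf A Short Solution of Rudin's Problem on Uniformly Bounded Homogeneous Orthonormal Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Rudin asked for an orthonormal basis of the Hardy space $H^2(\Sph)$ made of homogeneous polynomials with a common bound. Such bases were recently constructed in all dimensions by means of multidimensional quadratic exponential sums. We give a short proof whose estimates use only the triangle inequality and Stirling's formula. The normalized monomials are sorted into blocks, and the blocks are mixed by repeating the operation $(g,h)\mapsto(g\pm h)/\sqrt2$. The resulting basis $\{p_j\}$ satisfies
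\[
\|p_j\|_{L^\infty(\Sph)}\le 50\,d^{\frac14}\,5^d,
\]
which improves the bound $\exp(\frac12d\log d+O(d))$ of Wang, Zhang and Zhu.

\section{Introduction}

Denote by $\mathbb B_d$ the unit ball of $\mathbb C^d$. The Hardy space $H^2(\Sph)$ is the closure of the holomorphic polynomials in $L^2$ of normalized surface measure on $\Sph$. It is the orthogonal sum of the spaces $\PP_N^{(d)}$ of homogeneous polynomials of degree $N$. Put
\[
\Lambda_{N,d}=\{\alpha\in\N_0^d:|\alpha|=N\},\qquad
D_{N,d}=\#\Lambda_{N,d}=\binom{N+d-1}{d-1}.
\]
By \cite[1.4.8--1.4.9]{Rudin1980}, the monomials
\begin{equation}\label{eq:E}
E_\alpha(z)=\sqrt{D_{N,d}}\,\sqrt{\frac{N!}{\alpha!}}\;z^\alpha,\qquad \alpha\in\Lambda_{N,d},
\end{equation}
form an orthonormal basis of $\PP_N^{(d)}$. Rudin \cite{Rudin1986} asked whether each $\PP_N^{(d)}$ has an orthonormal basis whose norms $\|p\|_\infty=\sup_{\Sph}|p|$ are bounded independently of $N$.

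Ryll and Wojtaszczyk \cite{RW} found one bounded unit vector in each degree. Bourgain \cite{B1985,B2016} found complete bases for $d=2$ and $d=3$. In higher dimensions, Shiffman \cite{Shiffman} obtained bounded orthonormal systems spanning a fixed proportion of $\PP_N^{(d)}$. Marzo and Ortega-Cerd\`a \cite{MO} raised the proportion to $1-\varepsilon$.

The problem was settled for all $d$ in two independent papers. Gon\c{c}alves, Ferreira and Radziwi{\l}{\l} \cite{GFR} rearrange the simplex $\Lambda_{N,d}$ into a box, while Wang, Zhang and Zhu \cite{WZZ} use minors of the Fourier matrix. In both papers the main work is to prove square-root cancellation for quadratic exponential sums in several variables. Sun \cite{Sun} has since treated all positive line bundles on projective manifolds, by a multiscale induction based on Bergman kernel estimates.

Following \cite{WZZ}, we state the result for unitarily invariant spaces. Let $H$ be the Hilbert space on $\mathbb B_d$ with reproducing kernel
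\[
K(z,w)=\sum_{m=0}^\infty a_m\langle z,w\rangle^m
=\sum_{\alpha\in\N_0^d}a_{|\alpha|}\frac{|\alpha|!}{\alpha!}\,z^\alpha\overline w^{\alpha},\qquad a_m>0.
\]
The second expansion shows that the monomials $(a_{|\alpha|}|\alpha|!/\alpha!)^{1/2}z^\alpha$ form an orthonormal basis of $H$. Thus $H$ is also the orthogonal sum of the spaces $\PP_m^{(d)}$, and comparison with \eqref{eq:E} gives
\begin{equation}\label{eq:norms}
\langle p,q\rangle_H=\frac{D_{m,d}}{a_m}\,\langle p,q\rangle_{H^2(\Sph)},\qquad p,q\in\PP_m^{(d)}.
\end{equation}
We prove the following.

\begin{theorem}\label{thm:main}
For every $d\in\N$, these two conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\displaystyle\sup_{m\ge0}\frac{a_m}{D_{m,d}}<\infty$;
\item[\textup{(ii)}] $H$ has a uniformly bounded orthonormal basis of homogeneous holomorphic polynomials.
\end{enumerate}
When they hold, there is such a basis $\{q_n\}_{n\ge1}$ with
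\[
\sup_{n\ge1}\|q_n\|_\infty\le 50\,d^{\frac14}\,5^d\left(\sup_{m\ge0}\frac{a_m}{D_{m,d}}\right)^{\frac12}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{WZZ}, with $50\,d^{1/4}5^d=\exp(O(d))$ in place of $\exp(\frac12d\log d+O(d))$. The choice $a_m=D_{m,d}$ gives the Hardy space.

\begin{cor}\label{cor:rudin}
For all $d\in\N$ and $N\ge0$, the subspace $\PP_N^{(d)}$ of $H^2(\Sph)$ has an orthonormal basis whose elements satisfy $\|p\|_\infty\le50\,d^{\frac14}\,5^d$.
\end{cor}

In the bases of \cite{GFR,WZZ}, each element is spread over the whole simplex of exponents, so a bound requires cancellation. We make the elements sparse instead. To a finite set $A$ of functions we attach the \emph{envelope}
\[
[A](z)=\sqrt{\#A}\;\max_{g\in A}|g(z)|.
\]
The goal is a basis of $\PP_N^{(d)}$ whose envelope is at most a constant times $\sqrt{D_{N,d}}$. Two observations produce it.

First, two mutually orthogonal orthonormal sets of the same size can be merged, by taking normalized sums and differences, into one set whose envelope is at most the sum of the two envelopes. By binary expansion, any number of sets of any sizes can then be merged at the cost of one absolute constant.

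Second, at a point $z\in\Sph$ the size of $E_\alpha(z)$ is controlled by a Gaussian of unit width in the variables $\sqrt{\alpha_1},\dots,\sqrt{\alpha_d}$. If the monomials are grouped by the integer parts of these variables, the envelopes of the groups have a sum of the required size.

Section~\ref{sec:prelim} contains the merging lemmas and an estimate for Poisson weights. Section~\ref{sec:proof} defines the blocks and proves Theorem~\ref{thm:main}. The sources of the ideas used are listed at the end of the paper.

\section{Preliminaries}\label{sec:prelim}

In this section, orthonormal sets are finite sets of polynomials that are orthonormal in $H^2(\Sph)$. Inequalities between envelopes hold at every point of $\Sph$. We put $[\emptyset]=0$ and allow empty parts in a partition. Note that $A'\subset A$ implies $[A']\le[A]$.

\begin{lemma}\label{lem:dyadic}
Let $A=A_1\sqcup\dots\sqcup A_r$ be an orthonormal set, and suppose that $\#A$ is a power of two. Then $\spn A$ has an orthonormal basis $B$ with
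\[
[B]\le4\sum_{i=1}^r[A_i].
\]
\end{lemma}

\begin{proof}
Using the binary expansion of $\#A_i$, cut each $A_i$ into pieces whose sizes are distinct powers of two. The pieces $P$ of $A_i$ satisfy
\[
\sum_P\sqrt{\#P}\le\sqrt{\#A_i}\,\sum_{k=0}^\infty2^{-\frac k2}\le4\sqrt{\#A_i}.
\]
Hence the envelopes of all the pieces add up to at most $4\sum_i[A_i]$.

If two pieces $P=\{g_1,\dots,g_s\}$ and $Q=\{h_1,\dots,h_s\}$ have the same size, replace them by the single piece
\[
R=\left\{\frac{g_l+h_l}{\sqrt2},\ \frac{g_l-h_l}{\sqrt2}\ :\ 1\le l\le s\right\}.
\]
The union of the pieces remains an orthonormal basis of $\spn A$, and all sizes remain powers of two. The sum of the envelopes does not increase, because
\[
[R]\le\sqrt{2s}\cdot\frac{\max_l|g_l|+\max_l|h_l|}{\sqrt2}=[P]+[Q].
\]
Repeat this step until no two pieces have the same size. The sizes are then distinct powers of two whose sum $\#A$ is a power of two. By uniqueness of binary expansion, exactly one piece is left, and we take it as $B$.
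\end{proof}

Applying Lemma~\ref{lem:dyadic} twice removes the restriction on $\#A$.

\begin{lemma}\label{lem:merge}
Let $A=A_1\sqcup\dots\sqcup A_r$ be any nonempty orthonormal set. Then $\spn A$ has an orthonormal basis $B$ with
\[
[B]\le30\sum_{i=1}^r[A_i].
\]
\end{lemma}

\begin{proof}
Write $D=\#A$ and $S=\sum_i[A_i]$, and let $L$ be the power of two with $L\le D<2L$. Choose $A'\subset A$ with $\#A'=L$. Lemma~\ref{lem:dyadic}, applied to the parts $A_i\cap A'$, gives an orthonormal basis $B'$ of $\spn A'$ with $[B']\le4S$.

Split $B'=B_0\sqcup B_1$ with $\#B_0=D-L$ and $\#B_1=2L-D$. The orthonormal set
\[
B_1\sqcup(A_1\setminus A')\sqcup\dots\sqcup(A_r\setminus A')
\]
has $(2L-D)+(D-L)=L$ elements. By Lemma~\ref{lem:dyadic} again, its span has an orthonormal basis $B''$ with
\[
[B'']\le4\bigl([B_1]+S\bigr)\le20S.
\]
Now $B=B_0\sqcup B''$ is an orthonormal basis of $\spn A$. Each $g\in B$ belongs to $B'$ or to $B''$, and both of these sets have $L$ elements, so $|g|\le20S/\sqrt L$. Therefore $[B]\le20S\sqrt{D/L}\le30S$.
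\end{proof}

We use Stirling's formula in the standard form
\begin{equation}\label{eq:stirling}
\sqrt{2\pi k}\,\Bigl(\frac ke\Bigr)^k\le k!\le e\sqrt k\,\Bigl(\frac ke\Bigr)^k,\qquad k\ge1.
\end{equation}
For $\lambda\ge0$ and $k,n\in\N_0$, with the convention $0^0=1$, define
\[
f_\lambda(k)=\Bigl(e^{-\lambda}\frac{\lambda^k}{k!}\Bigr)^{\frac12},\qquad
b_\lambda(n)=\sqrt{2n+1}\,\max_{n^2\le k<(n+1)^2}f_\lambda(k).
\]

\begin{lemma}\label{lem:poisson}
For every $\lambda\ge0$ we have $\displaystyle\sum_{n=0}^\infty b_\lambda(n)\le5$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:gauss}
(2n+1)f_\lambda(k)^2\le\frac65\,e^{-(\sqrt k-\sqrt\lambda)^2},\qquad n=\lfloor\sqrt k\rfloor.
\end{equation}
For $k=0$ the left side equals $e^{-\lambda}$, so let $k\ge1$. Taking $x=\sqrt{\lambda/k}$ in $x\le e^{x-1}$ and raising to the power $2k$ gives $(\lambda/k)^k\le e^{2\sqrt{k\lambda}-2k}$. Thus, by \eqref{eq:stirling},
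\[
f_\lambda(k)^2\le\frac{e^{k-\lambda}}{\sqrt{2\pi k}}\Bigl(\frac\lambda k\Bigr)^k
\le\frac{e^{-(\sqrt k-\sqrt\lambda)^2}}{\sqrt{2\pi k}}.
\]
Since $2n+1\le3\sqrt k$ and $3/\sqrt{2\pi}<6/5$, this proves \eqref{eq:gauss}.

Let $\varphi(x)=e^{-(x-\sqrt\lambda)^2/2}$. By \eqref{eq:gauss}, $b_\lambda(n)\le\sqrt{6/5}\,\max_{[n,n+1]}\varphi$. For $0<t<1$, the set $\{\varphi>t\}$ is an interval. If its length is $\ell(t)$, it meets at most $\ell(t)+2$ of the intervals $[n,n+1]$. Integrating in $t$, we get
\[
\sum_{n=0}^\infty\max_{[n,n+1]}\varphi\le\int_0^1\bigl(\ell(t)+2\bigr)\,dt
=\int_{\mathbb R}\varphi(x)\,dx+2=\sqrt{2\pi}+2.
\]
Finally, $\sqrt{6/5}\,(\sqrt{2\pi}+2)<5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $d\ge1$ and $N\ge1$. For $n=(n_1,\dots,n_d)\in\N_0^d$, define the block
\[
A_n=\bigl\{E_\alpha:\ \alpha\in\Lambda_{N,d},\ \ n_j^2\le\alpha_j<(n_j+1)^2\ \text{ for }1\le j\le d\bigr\}.
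\]
These blocks partition the orthonormal basis \eqref{eq:E}, and only finitely many of them are nonempty.

\begin{lemma}\label{lem:count}
For every $n\in\N_0^d$,
\[
\#A_n\le\sqrt{\frac dN}\;\prod_{j=1}^d(2n_j+1).
\]
\end{lemma}

\begin{proof}
We may assume that $A_n$ contains some $E_\beta$. Choose $i$ with $\beta_i\ge N/d$. Then
\[
2n_i+1\ge n_i+1>\sqrt{\beta_i}\ge\sqrt{N/d}.
\]
An exponent $\alpha\in\Lambda_{N,d}$ is determined by its coordinates $\alpha_j$ with $j\ne i$. Within the block, $\alpha_j$ takes at most $2n_j+1$ values. Hence $\#A_n\le\prod_{j\ne i}(2n_j+1)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sum}
For every $z\in\Sph$,
\[
\sum_{n\in\N_0^d}[A_n](z)\le\sqrt{eD_{N,d}}\;d^{\frac14}\,5^d.
\]
\end{proposition}

\begin{proof}
Put $\lambda_j=N|z_j|^2$, so that $\lambda_1+\dots+\lambda_d=N$. For $\alpha\in\Lambda_{N,d}$,
\[
\prod_{j=1}^df_{\lambda_j}(\alpha_j)^2=e^{-N}N^N\,\frac{|z^\alpha|^2}{\alpha!}.
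\]
Therefore, by \eqref{eq:E} and \eqref{eq:stirling},
\[
|E_\alpha(z)|=\Bigl(D_{N,d}\,\frac{N!\,e^N}{N^N}\Bigr)^{\frac12}\prod_{j=1}^df_{\lambda_j}(\alpha_j)
\le\sqrt{eD_{N,d}}\;N^{\frac14}\prod_{j=1}^df_{\lambda_j}(\alpha_j).
\]
Take the maximum over $E_\alpha\in A_n$ and multiply by $\sqrt{\#A_n}$. By Lemma~\ref{lem:count}, the powers of $N$ cancel, and
\[
[A_n](z)\le\sqrt{eD_{N,d}}\;d^{\frac14}\prod_{j=1}^db_{\lambda_j}(n_j).
\]
Now sum over $n\in\N_0^d$ and apply Lemma~\ref{lem:poisson} to each of the $d$ factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{$(i)\Rightarrow(ii)$.}
For $N\ge1$, apply Lemma~\ref{lem:merge} to the blocks $A_n$. We obtain an orthonormal basis $B_N$ of $\PP_N^{(d)}$ in $H^2(\Sph)$. By Proposition~\ref{prop:sum}, for every $p\in B_N$ and $z\in\Sph$,
\[
|p(z)|\le\frac{[B_N](z)}{\sqrt{D_{N,d}}}
\le\frac{30}{\sqrt{D_{N,d}}}\sum_{n\in\N_0^d}[A_n](z)
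\le30\sqrt e\;d^{\frac14}\,5^d\le50\,d^{\frac14}\,5^d.
\]
The same bound holds for $B_0=\{1\}$. This proves Corollary~\ref{cor:rudin}. By \eqref{eq:norms}, the polynomials
\[
\sqrt{\frac{a_N}{D_{N,d}}}\;p,\qquad N\ge0,\quad p\in B_N,
\]
form an orthonormal basis of $H$, and they satisfy the bound stated in the theorem.

\medskip
\noindent\textit{$(ii)\Rightarrow(i)$.}
Let $\{q_n\}$ be a basis as in (ii), and let $m\ge0$. Since different degrees are orthogonal in $H$ and the basis is complete, some $q_n$ has degree $m$. For this $q_n$, \eqref{eq:norms} gives
\[
\frac{a_m}{D_{m,d}}=\|q_n\|_{H^2(\Sph)}^2\le\|q_n\|_\infty^2.
\]
The right side is bounded independently of $m$, which proves (i).
\end{proof}

\noindent{\bf Additional statement on earlier work.}
The formulation of Theorem~\ref{thm:main}, and its reduction to the Hardy space through \eqref{eq:norms}, are due to Wang, Zhang and Zhu \cite{WZZ}. Both \cite{GFR} and \cite{WZZ} factor the multinomial weights into Poisson weights and localize these at the scale $\sqrt\lambda$. Inequality \eqref{eq:gauss} is a standard type of Poisson bound.

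The use of Haar matrices to spread a few large functions among many small ones goes back to Olevskii \cite{Olevskii} and to Ovsepian and Pe{\l}czy\'nski \cite{OP}. It appears in \cite{B2016,GFR} as an auxiliary step that absorbs an exceptional set. Lemma~\ref{lem:merge} may be viewed as a pointwise version of this device for arbitrarily many blocks. The merging step in Lemma~\ref{lem:dyadic} is the one that generates Walsh wavelet packets \cite{CMW}. Mixing localized orthonormal functions is also the strategy of \cite{Shiffman,MO,Sun} and, for spherical harmonics, of Dai and Ran \cite{DR}; in those papers the localized functions must first be constructed.

The contribution of the present paper is the observation that Lemma~\ref{lem:merge}, applied to the monomials themselves in the blocks $A_n$, solves the whole problem. No result of the papers just listed is used in the proof.

\end{document}
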